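\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\citr}[1]{${}^{\mbox{\scriptsize\cite{#1}}}$}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Least action and conjugate points for the\\
shallow water equation with peaked solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine all finite-energy conservative solutions of the Camassa-Holm
equation on the line that minimize the action for all positive times. They are
the single peakons and the separating antipeakon-peakon pairs, so no nonzero
smooth solution is among them. The length of a solution involves every
eigenvalue of the isospectral problem. We show that the growth of the distance
between its end points is bounded by the two extreme eigenvalues alone, and
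that the bound is exact for compactly supported momentum. We also prove that an
$N$-peakon geodesic has exactly one conjugate point for each pair of asymptotic
speeds of the same sign.
\end{abstract}

Camassa and Holm\citr{CH} showed that the shallow water equation
\begin{equation}
u_t-u_{xxt}=-3uu_x+2u_xu_{xx}+uu_{xxx}
\label{ch}
\end{equation}
is completely integrable, with isospectral problem
\begin{equation}
\psi_{xx}=\left[\frac14-\frac{m}{2\la}\right]\psi,\qquad m=u-u_{xx}.
\label{spec}
\end{equation}
They also showed that its $N$-peakon solutions $u=\sum p_ie^{-|x-q_i|}$ form an
integrable geodesic flow, with inverse metric tensor $e^{-|q_i-q_j|}$. Equation
(\ref{ch}) is itself the geodesic equation\citr{Mis} of the right-invariant
metric $\|v\|^2=\frac12\int(v^2+v_x^2)\,dx$ on the configurations of the fluid
particles. In this paper we carry integrability over from the initial value
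problem to the global variational problem: we use the spectrum to decide which
geodesics are shortest paths, and to compute Morse indices.

The earlier results on minimality that we know of are local. Constantin and
Kolev\citr{CK} proved a least action principle for nearby periodic
configurations. Smooth solutions on bounded domains are minimizing for short
times.\citr{GV,DM} Conjugate points have been found along constant periodic
solutions\citr{Mis} and in two-landmark examples,\citr{MMM} and the curvature of
the peakon metric has been computed for $N=2,3$.\citr{CiK}

Let $u$ be the conservative solution with data $u_0\in H^1(\R)$, and put
$c=\|u_0\|$. Its path over $[0,T]$ has length $cT$. Let $d(T)\le cT$ be the
distance between the end points of this path, so that $d(T)^2/T$ is the least
action. The nonzero eigenvalues $\la_j$ of (\ref{spec}) satisfy
$\sum\la_j^2=c^2$. Let $\la_+$ and $\la_-$ be the largest and the smallest
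members of $\{0\}\cup\{\la_j\}$, and set $\Lambda=(\la_+^2+\la_-^2)^{1/2}$.
Our first result is that {\it for every $u_0\in H^1$},
\begin{equation}
\limsup_{T\to\infty}\ d(T)/T\le\Lambda .
\label{main}
\end{equation}
This bound is sharp. {\it If $m_0=m(0,\cdot)$ is supported in $[a,b]$, there is
a constant $C=C(u_0)$ such that for all $T>0$}
\begin{equation}
\Lambda T-C\le d(T)\le\Lambda T+3(b-a)+25 .
\label{cpt}
\end{equation}
On the other hand, we shall see that $d(T)=o(T)$ for positive momentum with a
slowly decaying tail.

Our second result is a classification. {\it A nonzero solution is minimizing on
$[0,T]$ for every $T>0$ if and only if $u_0=pe^{-|x-q|}$, or
$u_0=p_1e^{-|x-q_1|}+p_2e^{-|x-q_2|}$ with $q_1>q_2$ and $p_1>0>p_2$. Only the
single peakon, of either sign, is minimizing on every interval of $\R$.}

The third result concerns the $N$-peakon surface, whose singularity at
collisions turns out to be removable. {\it If an $N$-peakon solution has $N_+$
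positive and $N_-$ negative eigenvalues, then every segment of its geodesic has
Morse index at most}
\begin{equation}
\nu=\tfrac12N_+(N_+-1)+\tfrac12N_-(N_--1),
\label{nu}
\end{equation}
{\it and the index on $[t_1,t_2]$ equals $\nu$ whenever $-t_1$ and $t_2$ are
large enough.} Thus every sufficiently early point has exactly $\nu$ conjugate
points ahead of it, counted with multiplicity.

\head{Particle paths and distance.}
We use the Lagrangian construction of conservative solutions.\citr{HR} The
position $y(t,\xi)$ of particle $\xi$, its velocity $U=u(t,y)$, and a density
$h$ that represents $u_x^2y_\xi$ satisfy, for all $t\in\R$,
\begin{equation}
\begin{gathered}
y_t=U,\qquad U_t=-Q,\qquad h_t=2(U^2-P)U_\xi,\\
P_\xi=Qy_\xi,\qquad Q_\xi=(P-U^2)y_\xi-h/2 .
\end{gathered}
\label{lag}
\end{equation}
Here $P(\xi)=\frac14\int e^{-|y(\xi)-y(\eta)|}(2U^2y_\xi+h)(\eta)\,d\eta$, and
$Q$ is the same integral with the extra factor ${\rm sgn}(\eta-\xi)$. The
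functions $y-\xi$, $U$, $y_\xi$, $U_\xi$, $h$ are bounded, locally uniformly in
$t$. Almost everywhere $y_\xi\ge0$, $h\ge0$, $y_\xi+h>0$ and $y_\xi h=U_\xi^2$.
The energy density $\mu=U^2y_\xi+h$ has constant integral $2c^2$. Call $t$
{\it regular} if $y_\xi>0$ for almost every $\xi$. Almost every time is regular,
including $t=0$, and $\|u(t)\|=c$ at regular times.

A configuration is a continuous nondecreasing map of $\R$ onto $\R$. A motion is
a family of configurations $Z(t,\cdot)$, absolutely continuous in $t$ for each
$\xi$, with $Z_t=v(t,Z)$. Its length is $\int\|v\|\,dt$. We define $d(T)$ as the
infimum of the lengths of motions from $y(0,\cdot)$ to $y(T,\cdot)$. For smooth
solutions, our estimates also hold when only smooth motions are
admitted.\citr{smooth}

The inner product $(\cdot,\cdot)$ of the norm $\|\cdot\|$ has reproducing kernel
$e^{-|x-z|}$. Hence $|v(x)|\le\|v\|$ and, more generally,
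\begin{equation}
\Big|\sum_ip_iv(q_i)\Big|^2\le\|v\|^2\sum_{i,j}p_ip_je^{-|q_i-q_j|}.
\label{rk}
\end{equation}
We shall also use that $v(z)^2$ is at most the integral of $v^2+v_x^2$ over
either half-line ending at $z$. Throughout, $\sigma(x)=1/(1+e^{-x})$.

\head{The isospectral problem along particle paths.}
This section recalls known facts\citr{EG,ET} in the form we need. Give $H^1$ the
second inner product $\langle\psi,\phi\rangle=\int(\psi_x\phi_x+\psi\phi/4)\,dx$,
whose reproducing kernel is $e_z=e^{-|x-z|/2}$. Then (\ref{spec}) reads
$L_u\psi=\la\psi$, where $\langle L_u\psi,\phi\rangle=(u,\psi\phi)$. For a sum of
peakons $L_u=\sum p_i\,e_{q_i}\otimes e_{q_i}$, and so
${\rm Tr}\,L_u^2=\|u\|^2$. By density, $u\mapsto L_u$ is an isometry of $H^1$
into the Hilbert-Schmidt operators. If $\psi_j$ are orthonormal eigenfunctions,
polarization gives
$(u,w)=\sum\la_j\langle L_w\psi_j,\psi_j\rangle=\sum\la_j(\psi_j^2,w)$. The
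Cauchy-Schwarz and Bessel inequalities now yield
\begin{equation}
u=\sum_j\la_j\psi_j^2,\qquad
\Big\|\sum_{j>J}\la_j\psi_j^2\Big\|^2\le\sum_{j>J}\la_j^2,\qquad
\sum_j\psi_j(x)^2\le1 .
\label{trace}
\end{equation}

Set $\chi=\psi_x-u_x\psi/(2\la)$ and $\Psi=(\psi,\chi)^T$. In the variables
$(t,\xi)$ the Lax pair becomes $\Psi_\xi=A\Psi$, $\Psi_t=B\Psi$, with
\begin{equation}
A=\begin{pmatrix}\frac{U_\xi}{2\la}&y_\xi\\[4pt]
\left(\frac14-\frac U{2\la}\right)y_\xi-\frac h{4\la^2}&-\frac{U_\xi}{2\la}
\end{pmatrix},\qquad
B=\begin{pmatrix}0&-\la\\[4pt]
\frac U2-\frac\la4-\frac{U^2-P}{2\la}&0\end{pmatrix}.
\label{lax}
\end{equation}
Substituting (\ref{lag}) gives $A_t-B_\xi+[A,B]=0$. If we evolve an initial
eigenfunction by $\Psi_t=B\Psi$, the defect $\Psi_\xi-A\Psi$ therefore obeys the
same linear equation, and stays zero. Since $B$ is bounded, $\Psi$ continues to
vanish as $|\xi|\to\infty$. The density
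\[
\rho=y_\xi(\chi^2+\psi^2/4)+U_\xi\psi\chi/\la+h\psi^2/(4\la^2)
\]
equals $(\psi_x^2+\psi^2/4)y_\xi$ at regular times, and it satisfies
$\rho_t=[\frac12(U-\la)\psi^2]_\xi$. So $\psi$ is a normalized eigenfunction at
every regular time. The eigenvalues are simple, because two decaying solutions
have zero Wronskian. The identity $\sum\la_j^2=c^2$ leaves no room for new ones.

\head{Location of the energy.}
We need a weak form of the splitting into peakons, which Eckhardt and
Teschl\citr{ET} established when $m$ is a finite measure. We prove it for $H^1$
data: for each $j$ and each $\ep>0$,
\begin{equation}
\int_{|x-\la_jT|>\ep T}\big(\psi_j^2+\psi_{j,x}^2\big)(T,x)\,dx\to0
\quad\mbox{as $T\to\infty$ through regular times.}
\label{loc}
\end{equation}

First, (\ref{lag}) gives $\mu_t=(U^3-2PU)_\xi$. For $w=\sigma((x-R-Mt)/2)$ it
follows that
\[
\frac d{dt}\int w(y)\mu\,d\xi=\int w_x(y)\big[(U-M)\mu-(U^3-2PU)y_\xi\big]d\xi .
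\]
Since $w_x(x)\le e^{|x-x'|/2}w_x(x')$, we have
$\int w_xPy_\xi\,d\xi\le2\int w_x\mu\,d\xi$. The derivative is thus nonpositive
for $M=6c$. The symmetry $(u,x)\to(-u,-x)$ gives the same bound on the left.
Hence, for each $\de>0$ there is an $R$ such that
$\int_{|x|>R+Mt}(u^2+u_x^2)\,dx\le\de^2$ for all $t\ge0$.

Now fix $\la=\la_j$ and $\psi=\psi_j$, and take $\de$ small. The constants in
$O(\cdot)$ depend only on $\la$ and $c$. For regular $t$ and $z\le-R-Mt$,
\[
\int_{-\infty}^z\Big(\phi_x^2+\frac{\phi^2}4
-\frac{u\phi^2+2u_x\phi\phi_x}{2\la}\Big)dx
=(1+O(\de))\int_{-\infty}^z\Big(\phi_x^2+\frac{\phi^2}4\Big)dx .
\]
Among functions with $\phi(z)=\psi(z)$, the left side is minimized by $\psi$,
with value $\psi(z)\chi(z)$. The integral on the right has minimum
$\psi(z)^2/2$. Consequently $\psi(z)\ne0$, and $\chi=(\frac12+O(\de))\psi$ at
$z$.

Let $K=7c+1$ and $T\ge R$, and follow the particle $z(t)$ that starts at $-KT$.
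For $t\le T$ it remains to the left of $-R-Mt$, so $z(T)=-KT+O(\de T)$.
Integrate $\psi_x/\psi=\frac12+O(\de)+u_x/(2\la)$ from $-R$ to $-KT$ at time
zero. Then integrate $\psi_t=-\la\chi=-(\la/2+O(\de))\psi$ along the particle.
With $C_\de$ independent of $T$, this gives
\[
|\Psi(T,z(T))|\le C_\de\exp\big(-(K+\la)T/2+O(\de T)\big).
\]
Because $K+\la\ge1$, the norm of $\psi$ to the left of $z(T)$, which is
controlled by $\psi\chi$, is exponentially small.

At time $T$, the $x$-equation for $\Psi$ has a constant part with eigenvalues
$\pm\frac12$. The remaining coefficients are $O(|u|+|u_x|+u_x^2)$, and their
integral over a length $O(T)$ is $O(\sqrt T)$. For $z(T)\le x\le(\la-\ep)T$,
Gronwall's inequality therefore bounds $|\Psi(T,x)|$ by
$C_\de\exp(-\ep T/2+O(\de T)+O(\sqrt T))$. Choose $\de\ll\ep$ and recall that
$\psi_x=\chi+u_x\psi/(2\la)$. This proves the left half of (\ref{loc}), and the
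right half follows by symmetry.

The tail of the series (\ref{trace}) is small uniformly in time. Applying
(\ref{loc}) to finitely many terms, we find for each $\ep>0$ a time $t_0$ such
that, for regular $t\ge t_0$,
\begin{equation}
\begin{gathered}
\int_{x\notin[(\la_--\ep)t,\,(\la_++\ep)t]}(u^2+u_x^2)\,dx\le\ep^2,\\
u\ge-\ep\ \mbox{ for }x\ge0,\qquad u\le\ep\ \mbox{ for }x\le0 .
\end{gathered}
\label{cone}
\end{equation}

\head{A shorter motion.}
One wave can collect all the particles of an interval and release each at its
destination. Compression waves of this kind were used by Michor and
Mumford,\citr{MM} and the saving from shared transport appears in
Ref.~\cite{MMM}. We need a version with the exact constant.

Let $X$ and $Y$ be Lipschitz configurations. Suppose that $Y>X$ on a bounded open
interval of labels, and that $X=Y$ at its ends, where the common values are
$x_1$ and $x_2=x_1+\ell$. On this interval define
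\begin{equation}
e^{Z(r,\xi)}=\frac{e^{X(\xi)}+e^r}{1+e^{r-Y(\xi)}},\qquad r\in\R .
\label{sweep}
\end{equation}
This path fixes both ends, and it runs from $X$ at $r=-\infty$ to $Y$ at
$r=+\infty$. With $f=\sigma(r-X)$ and $g=\sigma(r-Y)$, so that $0<g<f<1$,
\[
Z_r=f-g,\qquad Z_\xi=(1-f)X'+gY',\qquad Z_{r\xi}=-f(1-f)X'+g(1-g)Y' .
\]
Thus $|Z_{r\xi}|\le Z_\xi$, and $Z_r=v(r,Z)$ for a Lipschitz field $v$ supported
in $[x_1,x_2]$. Both $Z_r^2Z_\xi$ and $Z_{r\xi}^2/Z_\xi$ are at most
$f^2(1-f)X'+g(1-g)^2Y'$. The first bound follows from $f-g\le\min(f,1-g)$, and
the second from the Cauchy-Schwarz inequality. Take $X$ and $Y$ as the
integration variables in the two terms, and use
$\sigma^2(1-\sigma)+\sigma(1-\sigma)^2=\sigma'$. The result is
\[
\|v(r)\|^2\le\int_{x_1}^{x_2}\sigma'(r-x)\,dx
\le\min(1,\ell)\,e^{-{\rm dist}(r,[x_1,x_2])}.
\]
The length of (\ref{sweep}) is therefore at most $\ell+4\min(1,\ell)^{1/2}$, and
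its square is at most $\ell^2+24\ell$. An interval on which $Y<X$ is treated by
exchanging $X$ and $Y$ and reversing the path.

If $X=Y$ outside a bounded set, we run these paths simultaneously on all
components of $\{X\ne Y\}$, each at constant speed for unit time. Their velocity
fields have disjoint supports, so
\begin{equation}
{\rm dist}(X,Y)^2\le\sum_i(\ell_i^2+24\ell_i).
\label{par}
\end{equation}

To apply this to the solution, choose labels $\xi_0<\dots<\xi_n$. Let $z_0(t)$
and $z_n(t)$ be the true paths of the outer two. For $0<k<n$, let $z_k(t)$ move
at constant velocity from $y(0,\xi_k)$ to $y(T,\xi_k)$. Assume that
$z_k-z_{k-1}\ge2$ on $[0,T]$. Let $E(t)$ be the integral of $u^2+u_x^2$ outside
$[z_0,z_n]$.

Move the particles outside $[z_0,z_n]$ as the solution does. Move those inside
by the Lipschitz field $\sum_k\dot z_k(1-|x-z_k|)_+$. Since
$\dot z_0^2+\dot z_n^2\le E$, the combined field has
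$\|v\|^2\le\frac76E+\frac43\sum_{0<k<n}\dot z_k^2$. At time $T$ the outer
particles and all the $\xi_k$ are in their correct places. We finish with
(\ref{par}). Writing $D_k=z_k(T)-z_{k-1}(T)$, we obtain
\begin{equation}
d(T)\le2\int_0^T\!\sqrt E\,dt
+2\Big[\sum_{k=1}^{n-1}|z_k(T)-z_k(0)|^2\Big]^{1/2}
+\Big[\sum_{k=1}^n(D_k+12)^2\Big]^{1/2}.
\label{comp}
\end{equation}

\head{Growth of the distance.}
Fix $\ep>0$, take $t_0$ from (\ref{cone}), and let $\ep T>\max(ct_0,2)$. Start
$z_0$ at $(\la_--5\ep)T$ and $z_2$ at $(\la_++5\ep)T$. These particles move less
than $\ep T$ before time $t_0$. Afterwards their speed is at most $\ep$ for as
long as they are outside the interval in (\ref{cone}). So they stay outside it,
within $2\ep T$ of their starting points, and $E\le\ep^2$ for almost every
$t\in[t_0,T]$.

By the sign conditions in (\ref{cone}), the particles starting at $\pm2\ep T$ do
not reach the origin by time $T$. Some particle $\xi_1$ between them therefore
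has $y(T,\xi_1)=0$. Now (\ref{comp}) with $n=2$ gives
\[
d(T)\le2\sqrt2\,ct_0+6\ep T+\Lambda T+\sqrt2\,(7\ep T+12),
\]
which proves (\ref{main}).

For example, Camassa and Holm found $\la_n=2A/[(2n+1)(2n+3)]$, $n\ge0$, for
$m_0=A\,{\rm sech}^2x$. The least action is then asymptotically at most the
fraction $\la_0^2/\sum\la_n^2=16/[9(\pi^2-8)]<1$ of the action of the solution.

\head{Compactly supported momentum.}
Let $m_0$ be supported in $[a,b]$, and let $a(t)$, $b(t)$ be the particles
starting at $a$, $b$. The support stays between them. This is known for smooth
solutions,\citr{HMPZ} and the following argument covers wave breaking. Put
\[
\omega=h+2UU_\xi+U^2y_\xi\ge0,\qquad
V_+=P+Q-\tfrac12U^2=\tfrac12\int_\xi^\infty e^{y(\xi)-y(\eta)}\omega\,d\eta .
\]
Then $y_\xi\omega=(U_\xi+Uy_\xi)^2$, and (\ref{lag}) gives
$\omega_t=U\omega-2V_+(U_\xi+Uy_\xi)$. Let $k(t)$ be the integral of $\omega$
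over the labels to the right of $b(t)$. On those labels $V_+\le k/2$ and
$\int V_+y_\xi\,d\xi\le k/2$. Hence $|\dot k|\le ck+k^{3/2}$. Since $k(0)=0$, we
have $k\equiv0$, which means that $u+u_x=0$ for $x>b(t)$.

To the right of $b(t)$, then, $u$ is a multiple of $e^{-x}$ and $\psi_j$ is a
nonzero multiple of $e^{-x/2}$. There $\chi=(U-\la_j)\psi_j/(2\la_j)$, so by
(\ref{lax}) the product $\psi_j^2e^y$ grows like $e^{\la_jt}$ along $b(t)$. Also,
$(e^y)_t=ue^y$ has the same value for all particles in this region. Put
$w_j=\psi_j(0,b)^2$, so that $w_j>0$ and $\sum w_j\le1$. From (\ref{trace}), the
particle starting at any $x\ge b$ satisfies
\begin{equation}
e^{y(t)}=e^x+e^b\sum_jw_j\,(e^{\la_jt}-1).
\label{edge}
\end{equation}
The mirror formula holds on the left.

If $\la_+>0$, (\ref{edge}) gives $b(T)\ge\la_+T-O(1)$. If $\la_-<0$, its mirror
gives $a(T)\le\la_-T+O(1)$. Consider any competing motion, and let $q_1$, $q_2$
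be the positions in it of these two particles. Since $\la_+\la_-\le0$,
(\ref{rk}) shows that $|\la_+\dot q_1+\la_-\dot q_2|\le\Lambda\|v\|$. Integration
gives $\Lambda\,d(T)\ge\Lambda^2T-O(1)$, the lower bound in (\ref{cpt}).

For the upper bound, start $z_2$ at $b+\la_+T+4$ and $z_0$ at $a+\la_-T-4$. The
last term of (\ref{edge}) has total variation at most $e^{b+\la_+T}$ on $[0,T]$.
So $z_2$ travels a total distance of at most $e^{-4}/(1-e^{-4})<0.02$, as does
$z_0$. Here $E=\dot z_0^2+\dot z_2^2$. By (\ref{edge}), the particle starting at
$b+1$ stays to the right of $b$. Likewise, the one starting at $a-1$ stays to the
left of $a$. Some particle $\xi_1$ between them therefore ends at $b$. The three
terms of (\ref{comp}) are at most
\[
0.08,\qquad 2(b-a+1),\qquad \Lambda T+(b-a)+16.02\sqrt2 ,
\]
and (\ref{cpt}) follows. In particular, when $c>\Lambda$ the solution is no
longer minimizing once $T>[3(b-a)+25]/(c-\Lambda)$.

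\head{Slowly decaying momentum.}
Equality in (\ref{main}) can fail completely. {\it If $u_0\in H^3$, $m_0$ is
positive and integrable, and $\log m_0(x)=o(x)$ as $x\to+\infty$, then
$d(T)=o(T)$.}

Such a solution is global and classical,\citr{CE} with $|u_x|\le u$ and
$\int u\,dx=\int m\,dx=H_0$. Labelling particles by their initial positions, we
have $m(t,y)y_\xi^2=m_0(\xi)$. The function $V=P-U^2/2$ is nonnegative, being the
mean of $V_+$ and its mirror image. Along a particle, with
$s=u_x=(\log y_\xi)_t$,
\[
\frac d{dt}\int_y^\infty u\,dx=V,\qquad s_t=\tfrac12(U^2-s^2)-V .
\]
The first identity gives $\int_0^\infty V\,dt\le H_0$. The second gives
$s_t\ge-V$, so that $\int_0^\infty|s_t|\,dt\le2c+2H_0$.

Let $l(\xi)=\max_{t\le T}|\log y_\xi|$. Integration by parts shows that
$\int_0^Ts^2dt\le Cl$, and the second identity then shows that
$\int_0^TU^2dt\le C(1+l)$. The particle is thus displaced by at most
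$[CT(1+l)]^{1/2}$.

Since $|s|\le c$, we have $e^l\le2+c\int_0^T(y_\xi+1/y_\xi)\,dt$. On a unit
interval $I$ of labels, $\int_Iy_\xi\,d\xi\le1+cT$ and
$\int_Id\xi/y_\xi\le H_0/\min_Im_0$. Hence every unit interval in
$[-1,\la_+T+1]$ contains a label with $l=o(T)$, uniformly. Particles keep their
order, so all those starting in $[0,\la_+T]$ are displaced by $o(T)$.

Apply (\ref{comp}) with outer particles starting at $-5\ep T$ and
$(\la_++5\ep)T$, as before, and with inner particles starting at the multiples
of $\ep T$ in $[0,\la_+T]$. For large $T$ every $D_k$ is at most $9\ep T$, and
$n\le\la_+/\ep+2$. Therefore $\limsup d(T)/T=O(\sqrt\ep)$ for every $\ep>0$.

\head{Solutions that minimize for all time.}
Suppose that $d(T)=cT$ for all $T$. By (\ref{main}), $\sum\la_j^2=\Lambda^2$, so
there is at most one eigenvalue of each sign. If the support of $m_0$ contains
$n$ points, test functions in disjoint neighborhoods of them show that $L_{u_0}$
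has rank at least $n$. So $m_0\in H^{-1}$ is supported at no more than two
points, and $u_0$ is a sum of at most two peakons. A single peakon is minimizing
on every interval, because its peak moves at speed $c$ and $|v|\le\|v\|$.

For two peakons, put $r=q_1-q_2>0$. The trace and determinant of $L_u$ on its
range give
\begin{equation}
p_1+p_2=\la_++\la_-,\qquad p_1p_2(1-e^{-r})=\la_+\la_-<0 .
\label{two}
\end{equation}
If $p_1>0$, then $\dot r=(p_1-p_2)(1-e^{-r})>0$. For $r\ge r(0)$, let
$\pi_1(r)>0>\pi_2(r)$ solve (\ref{two}). For $0\le r<r(0)$, keep the $\pi_i$ at
their values at $r(0)$. The form
\[
\pi_1dq_1+\pi_2dq_2=\pi_1(r)\,dr+(\la_++\la_-)\,dq_2
\]
is exact. Its squared norm is
$(\pi_1+\pi_2)^2-2\pi_1\pi_2(1-e^{-r})\le\Lambda^2$, and its integral along the
solution is $\Lambda^2T$. By (\ref{rk}), every competing motion has length at
least $\Lambda T=cT$. So the separating pair is minimizing.

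If $p_1<0$, the peaks collide at a finite time $t_*>0$.\citr{CH,BSS} On
$[t_*-\de,t_*+\de]$, replace $y$ by its linear interpolant $Z$ in time, which
has $\|v\|^2=\frac12\int(Z_t^2Z_\xi+Z_{t\xi}^2/Z_\xi)\,d\xi$. For labels outside
the two peaks $|U_\xi|\le cy_\xi$, so $y_\xi$ varies by a factor $1+O(\de)$. By
Jensen's inequality, their contribution to $\|v\|^2$ is at most $1+O(\de)$ times
their mean contribution in the solution.

For labels between the peaks, $y_\xi=U_\xi=0$ and $h>0$ at $t_*$. Then
(\ref{lag}) gives $y_\xi(t_*\pm\de)=\frac14h(t_*)\de^2(1+O(\de))$, whence
$Z_{t\xi}=O(\de^2)h(t_*)$. These labels contribute $O(\de^2)$ to $\|v\|^2$,
whereas in the solution their contribution tends to
$\frac12\int h(t_*)\,d\xi>0$. So $\|v\|<c$ for small $\de$, and the colliding
pair is not minimizing beyond $t_*$. Finally, the symmetry $(u,t)\to(-u,-t)$
turns a separating pair into a colliding one. This completes the classification.

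\head{The $N$-peakon surface.}
Order the peaks as $q_1>\dots>q_N$, and write $r_k=q_k-q_{k+1}$. Inverting the
matrix $e^{-|q_i-q_j|}$ gives the metric
$dq_1^2+\sum_k(dq_{k+1}-e^{-r_k}dq_k)^2/(1-e^{-2r_k})$. Introduce signed square
roots of the gaps\citr{Lee} by $e^{r_k}=1+s_k^2$. The metric becomes
\begin{equation}
dq_1^2+\sum_{k=1}^{N-1}\frac{(s_k\,dq_k-2\,ds_k)^2}{2+s_k^2},\qquad
q_k=q_1-\sum_{i<k}\log(1+s_i^2).
\label{met}
\end{equation}
This is analytic and positive definite for all
$(q_1,s_1,\dots,s_{N-1})\in\R^N$. It is complete, since each $q_k$ is
1-Lipschitz. The Morse index in (\ref{nu}) refers to this manifold. For peakons
of one sign, the geodesic stays in a region where no $s_k$ vanishes.

Given distinct nonzero $\la_1,\dots,\la_N$ and $\beta\in\R^N$, put
$z_j=1/\la_j$, $\Delta_0^l=1$, and
\[
\Delta_k^l=\sum_{|I|=k}\ \prod_{j\in I}e^{\beta_j}z_j^l
\prod_{i<j\ {\rm in}\ I}(z_i-z_j)^2 .
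\]
Beals, Sattinger and Szmigielski\citr{BSS} proved that
$q_k=\log(\Delta_k^0/\Delta_{k-1}^2)$, with $\beta_j$ replaced by
$\beta_j+\la_jt$, solves the peakon equations wherever the peaks are distinct.
They also proved that every $N$-peakon solution with eigenvalues $\la_j$ has this
form. The $\Delta_k^l$ are Hankel determinants, and they satisfy
$\Delta_k^0\Delta_k^2-(\Delta_k^1)^2=\Delta_{k+1}^0\Delta_{k-1}^2$. We may
therefore take
\begin{equation}
q_1=\log\Delta_1^0,\qquad
s_k=\Delta_k^1\big/(\Delta_{k+1}^0\Delta_{k-1}^2)^{1/2}.
\label{F}
\end{equation}
This defines an analytic map $F$ of $\beta$-space into the manifold (\ref{met}).
Along each line $\beta+t\la$ the zeros of $s_k$ are isolated. By continuity,
$t\mapsto F(\beta+t\la)$ is a geodesic for all $t$.

\head{Counting conjugate points.}
For each ordering of the indices, call a {\it sector} the convex set where
consecutive $\beta_j$ differ by at least a large constant $R$. In a sector, one
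term dominates each $\Delta_k^l$. Thus $q_k$ equals the $k$th largest $\beta_j$
plus a constant, and the metric is Euclidean in the $q_k$. The errors in both
statements, and their derivatives, are exponentially small in the least gap. In
particular, $dF$ is invertible in every sector.

The fields $J_j=\partial F/\partial\beta_j$ are Jacobi fields along each
geodesic. As $t\to\pm\infty$ the line $\beta+t\la$ enters a sector, the $J_j$
become orthonormal, and $\nabla_tJ_j\to0$. Hence the $J_j$ are bounded and
linearly independent, and their mutual Wronskians vanish. The pairs
$(J_j,\nabla_tJ_j)$ therefore span a Lagrangian plane that depends smoothly on
$\beta$. It meets the vertical plane in dimension $\dim\ker dF$.

Every path in $\beta$-space with $dF$ invertible at its ends now has a Maslov
index.\citr{Ar} This index depends only on the ends, since $\R^N$ is simply
connected, and it vanishes for paths within a sector. Along $\beta+t\la$ all
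crossings are positive.\citr{Du} The index of the whole line is thus the number
of focal points, $\nu'=\sum_t\dim\ker dF(\beta+t\la)$.

For $N=2$, put $\tau=\beta_1-\beta_2$. Then (\ref{F}) gives
\[
s_1=(z_1e^{\tau/2}+z_2e^{-\tau/2})/|z_1-z_2|,
\]
and a common shift of $\beta_1$, $\beta_2$ merely translates $q_1$. So $dF$ is
singular exactly where $ds_1/d\tau=0$. This happens once, with a one-dimensional
kernel, if $\la_1\la_2>0$. It never happens if $\la_1\la_2<0$.

For general $N$, the sectors reached at $t=-\infty$ and $t=+\infty$ have opposite
orderings. Join them by $N(N-1)/2$ exchanges of neighbors, with paths inside
sectors in between. In each exchange a pair with $\la_i>\la_j$ occupies places
$k$ and $k+1$, and $\beta_i-\beta_j$ increases from $-R$ to $R$.

Let all the other gaps tend to infinity during such an exchange, and use
coordinates $q_n$ for $n\ne k+1$, together with $s_k$. The metric (\ref{met})
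converges smoothly to the product of a two-peakon surface and $N-2$ lines. Up to
translations and the sign of $s_k$, the map $F$ converges smoothly to the product
of $N-2$ identity maps and the two-peakon map for $\la_i,\la_j$. In the latter,
$e^{\beta_i}$ is multiplied by $\prod_n(1-z_i/z_n)^2$, taken over the indices
ahead of the pair, and likewise $e^{\beta_j}$. We choose $R$ larger than the
finitely many resulting focal values of $|\beta_i-\beta_j|$.

The Maslov index is unchanged by small perturbations of a path with transversal
ends. Each exchange therefore contributes $1$ if $\la_i\la_j>0$, and $0$
otherwise. Hence $\nu'=\nu$.

It remains to pass from focal points to conjugate points. Choose $t_1<t_2$ so
that all focal points lie between them. Define the symmetric map $S$ by
$SJ_j(t_1)=\nabla_tJ_j(t_1)$. Let ${\cal I}$ be the index form on $[t_1,t_2]$. By
the Morse index theorem for focal points,\citr{Du} the form
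${\cal I}(w)+w(t_1)\cdot Sw(t_1)$ has index $\nu$ on the fields with $w(t_2)=0$.
Restricting to $w(t_1)=0$ shows that the Morse index is at most $\nu$ on
$[t_1,t_2]$, and so on every interval.

Conversely, take a $\nu$-dimensional negative subspace of this form. Extend each
$w$ in it to $[t_1-\theta,t_1]$ as $\zeta J$. Here $J$ is the combination of the
$J_j$ with $J(t_1)=w(t_1)$, and $\zeta$ rises linearly from $0$ to $1$. By the
Jacobi equation, the added piece contributes
\[
J\cdot\nabla_tJ\,\big|_{t_1}+\int\dot\zeta^2|J|^2dt
=w(t_1)\cdot Sw(t_1)+O\big(|w(t_1)|^2/\theta\big).
\]
For large $\theta$ we obtain $\nu$ negative directions with both ends fixed. This
proves the third result.

\medskip
Two questions remain open. We have not found the limit of $d(T)/T$ for momentum
with exponential tails, which lies between the two cases settled above. We have
also not counted conjugate points in the infinite-dimensional configuration
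space, where our results concern minimality only.

\begin{thebibliography}{99}
\bibitem{smooth} The lower bounds pass to any smaller class of motions. For a
smooth solution, the motions behind (\ref{comp}) have $Z_\xi$ between two
positive constants and $Z_t\in L^2_tH^1_\xi$. Mollify $Z$, and restore its end
points by a correction linear in $t$, which is small in $C^1\cap H^1$. The action
$\frac12\iint(Z_t^2Z_\xi+Z_{t\xi}^2/Z_\xi)\,d\xi\,dt$ converges by dominated
convergence, so the upper bounds persist.
\end{thebibliography}

\end{document}
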